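# Stability and optimality of the greedy server on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server moves on a circle at finite speed and heads for the nearest waiting customer. We prove that it is stable at every load below one for stationary ergodic input, under mild conditions on moments and on the spread of the customers' positions. Neither Poisson structure nor independence is needed, and the server may switch target when a nearer customer arrives. For renewal traffic with uniform positions we prove that the greedy rule is asymptotically optimal in heavy traffic. Its workload converges to a Bessel process with drift, and on the diffusive scale no schedule does better, not even one that knows the future. Both results rest on a deterministic argument that prevents the server from turning back.

## 1. Introduction

Customers arrive on the circle $\mathbb R/\mathbb Z$. Customer $i$ arrives at time $a_i$, waits at position $x_i$ and requires $\sigma_i\ge0$ units of service. We write $\tau_i=a_{i+1}-a_i\ge 0$. A single server travels at speed $0<v<\infty$ to the nearest waiting customer, stays there until the service is complete, and repeats. Ties are broken arbitrarily, and the server rests when the system is empty. Under the *static* rule it keeps its target until it gets there. Under the *dynamic* rule it switches whenever a nearer customer arrives. The *workload* is the total service still owed to the customers present.

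Coffman and Gilbert [2] conjectured that this *greedy server* is stable at every load below one, whatever its speed. Their simulations also suggested that in heavy traffic it resembles the *polling server*, which always moves in the same direction. The polling server is well understood [8, 9], and its heavy-traffic behavior is related to the Bessel limits found for polling systems in [3]. For the greedy server, stability was long known only in light traffic [10] and on finite sets of stations [4, 5]. The review [14] describes that period.

Foss, Rolla and Sidoravicius [6] analyzed the greedy server on the real line and showed that it eventually picks a direction. Building on this, Rolla and Sidoravicius [15] proved the conjecture for the static rule with uniform Poisson arrivals. They treat exponential, geometric and deterministic service times, and indicate that an exponential moment would suffice.

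Both papers reveal the arrivals gradually and use the fact that the unexplored part remains Poisson. Both stress that this is essential to their method. Both also leave aside the dynamic rule, which is the form in which [14] states the conjecture. They do not determine the heavy-traffic behavior, or how the greedy rule compares with the best possible routing.

In this paper we settle these questions. We do not explore the arrivals at all. Instead we identify properties of the input under which the server's motion can be controlled deterministically.

Call a block of consecutive customers *$(\Lambda,r)$-spread* if, for every arc $I$ and every set $J$ of consecutive customers in the block,

$$
\#\{j\in J:x_j\in I\}\ \begin{cases}\ge1&\text{if }|I||J|\ge\Lambda,\\ <r&\text{if }|I||J|\le1/\Lambda.\end{cases}
$$

Our assumption on the positions is the following.

**(S)** For every $\varepsilon>0$ there is $r$ such that customers $1,\dots,n$ are $(n^\varepsilon,r)$-spread with probability tending to one.

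Let $\nu_i$ be the number of customers $j>i$ with $a_j\le a_i+1$. The system starts empty, and only the customers from some index onwards enter it.

**Theorem 1.** *Let $(\tau_i,\sigma_i,x_i)_{i\in\mathbb Z}$ be stationary and ergodic and satisfy* (S). *Assume that $\mathbb E\sigma_0<\mathbb E\tau_0<\infty$ and that $\mathbb E\sigma_0^{1+\varepsilon}+\mathbb E\nu_0^{\varepsilon}<\infty$ for some $\varepsilon>0$. For every $v>0$ there is a stationary sequence of a.s. finite variables $K_i$, determined by the input, with the following property. Under either rule and for any starting index, all customers $j\le i-K_i$ have left by time $a_i$.*

*Suppose in addition that $(\tau_i)$, $(\sigma_i)$, $(x_i)$ are independent i.i.d. sequences, with $x_i$ uniform and $\tau_i$ unbounded. Then the time between successive arrivals to an empty system has finite mean.*

Thus queue lengths, workloads and sojourn times are all dominated by finite stationary sequences.

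For the second result, let $(\tau_i)$, $(\sigma_i)$, $(x_i)$ be independent i.i.d. sequences with $x_i$ uniform. Assume that $\tau_i$ and $\sigma_i$ have mean one and finite moments of all orders, and that $\gamma^2=\operatorname{Var}\tau_0+\operatorname{Var}\sigma_0>0$. Fix $b\in\mathbb R$. The $n$th system has service times $(1-b/n)\sigma_i$ and starts with customer $1$ at time $0$.

A *schedule* is any way of moving at speed at most $v$ and serving customers at their positions after they arrive. It may interrupt services and may depend on the entire input, including the future.

**Theorem 2.** *Let $W_n$ be the workload of the $n$th system under either greedy rule. Then $n^{-1}W_n(n^2\,\cdot)$ converges in distribution, uniformly on compact sets, to the nonnegative solution of*

$$
Y(t)=\gamma B(t)-bt+\int_0^t\frac{du}{2vY(u)},\tag{1}
$$

*where $B$ is a standard Brownian motion. Moreover, for all $\kappa,T>0$, with probability tending to one, no schedule has workload less than $W_n(t)-\kappa n$ at any time $t\le Tn^2$.*

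The process $Y/\gamma$ is a Bessel process of dimension $1+1/(v\gamma^2)$ with constant drift. A solution of (1) exists by [13, Chapter XI] and Girsanov's theorem. It is unique because the squared difference of two solutions cannot increase.

**Remark 1.** The first part of Theorem 1 allows arbitrary dependence between arrival times, service times and positions. Condition (S) holds whenever the conditional law of $x_i$ given $(x_j)_{j<i}$ has a density between two positive constants; see Section 2. It also holds for $x_i=x_0+i\alpha$ with $\alpha$ badly approximable, because $k$ consecutive points then have gaps of order $1/k$. The condition on $\nu_0$ holds for every renewal process.

**Remark 2.** The proof of Theorem 2 also applies to the polling server. The greedy and polling workloads therefore differ by $o(n)$, which makes the observation of Coffman and Gilbert precise.

**Remark 3.** We do not treat service times with only a first moment. Theorem 2 concerns times of order $n^2$ and makes no claim about steady-state means. The argument is one-dimensional, and stability of the greedy server with uniform arrivals in a square (see [12]) remains open.

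The heuristic picture is as follows. Suppose the server reaches a region that it has not visited during the last $\ell$ arrivals. The next customer ahead is then at distance about $1/\ell$. To get away, the server needs a customer behind it within distance $1/\ell$, another within about $2/\ell$, another within about $4/\ell$, and so on. Every rung of this *ladder* must have arrived since the server went by, which was only a short while ago. The first two rungs appear in [6], where their probability is estimated along the server's path. A ladder with many rungs is so unlikely that it can be ruled out everywhere at once, with no reference to the server.

For Theorem 2, a server that goes around once every $2w$ time units carries a workload of about $w$. Unevenly spaced visits can only increase this. So any schedule with workload $w$ must travel at rate at least $1/(2w)$, and a server that never turns back travels at exactly that rate. The time spent traveling gives the last term of (1).

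In Section 2 we define regular input, state a deterministic bound on the server's steps (Proposition 1), and deduce Theorem 1. Section 3 proves that bound. Section 4 treats heavy traffic.

## 2. The input viewed from the server

The server makes a *decision* when a service ends and somebody is waiting, and when an arrival finds it idle. Under the dynamic rule it also makes one when a new arrival is strictly nearer than the customer it is approaching. We number the decisions consecutively.

Lift the server's path to a continuous function $S$ with values in $\mathbb R$. We say that a customer is in an interval of $\mathbb R$ if some lift of its position is. At decision $k$, let

- $t_k$ be the time and $s_k=S(t_k)$ the position;
- $d_k\le\frac12$ be the distance to the nearest waiting customer;
- $A_k$ be the largest index $i$ with $a_i\le t_k$;
- $L_k$ be $A_k$ minus the smallest index of a waiting customer.

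*Step $k$* is the motion from $s_k$ to $s_{k+1}$, and its length is at most $d_k$. Either it ends with the service of its target, or it is *cut short* by an arrival, in which case $A_{k+1}>A_k$. If customer $j$ is served while somebody else remains waiting, there is a decision $k$ with $s_k$ a lift of $x_j$ and $A_k\ge j$.

**Lemma 1.** *If a customer is waiting at decisions $k\le f$ and $d_f>0$, then $s_k,\dots,s_f$ lie strictly between two consecutive lifts of its position.*

*Proof.* While the customer waits, no step is longer than the distance to it, so the server cannot jump over a lift. If the server landed on a lift it would stay there, and then $d_f=0$. ∎

*Regular input.* Fix $0<\beta\le\frac14$ and an integer $r\ge 2$. Given an integer $m$, set

$$
\Lambda=m^{\beta^2/20},\qquad \eta=m^{-1/2}.
$$

From now on "spread" means $(\Lambda,r)$-spread, and "$m$ large" means larger than a constant depending only on $\beta,r,v$. Cutting an arc into short pieces shows that, in a spread block,

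$$
\#\{j\in J:x_j\in I\}\le r(1+\Lambda|I||J|).\tag{2}
$$

We need three more notions, all of which depend on the input alone.

- A block of customers is *$\ell$-calm* if its service times are at most $\ell^{1-2\beta}$, and no time interval of length $\ell^{1-\beta}$ contains more than $\ell^{1-\beta^2}$ of its arrivals.
- An index $u$ is *good* if the block $|j-u|\le3\ell$ is $\ell$-calm for every power of two $\ell\in[m,m^4]$.
- An index $i$ is *regular* if the block $|j-i|\le m^5$ is spread and at least half of the indices $i-m,i-2m,\dots,i-m^2$ are good.

**Proposition 1.** *Let $m$ be large. Let $f$ be a decision such that $i=A_f$ is regular, $L_f\ge m^5$ and $d_f>0$. Then $d_f\le\eta$. Moreover, the convex hull of $\{s_k:k\le f,\ A_k\ge i-m\}$ does not contain $[s_f-\eta/2,\,s_f+\eta/2]$.*

In words, one long-waiting customer anywhere on the circle forces the server to take short steps. The proof is given in the next section. Here we check that regular indices are typical and derive Theorem 1.

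**Lemma 2.** *Under the assumptions of Theorem 1, one can choose $\beta$ and $r$ so that $\mathbb P(0\text{ is regular})\to1$ as $m\to\infty$.*

*Proof.* Take $\beta<\varepsilon/(2+2\varepsilon)$ and consider the block $|j|\le3\ell$. The probability that one of its service times exceeds $\ell^{1-2\beta}$ is at most $C\ell^{1-(1-2\beta)(1+\varepsilon)}$.

Suppose that more than $\ell^{1-\beta^2}$ of its customers arrive in a time interval of length $\ell^{1-\beta}$. Cut this interval into at most $2\ell^{1-\beta}$ pieces of length at most one, and put $h=\lfloor\ell^{\beta-\beta^2}/4\rfloor$. In each piece, all but the last $h$ of these customers have $\nu_j\ge h$. So at least $\ell^{1-\beta^2}/2$ customers of the block have $\nu_j\ge h$. By Markov's inequality this has probability at most $C\ell^{\beta^2-\varepsilon(\beta-\beta^2)}$.

Both exponents are negative. Summing over powers of two shows that $0$ is good with probability tending to one. By Markov's inequality again, at least half of $-m,\dots,-m^2$ are good with probability tending to one. Finally, (S) provides $r$. ∎

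We also verify (S) when the conditional densities lie in $[c,C]$, as claimed in Remark 1. Consider a block of $n$ customers.

If $|I||J|\ge\Lambda\ge4$, then $I$ contains an arc of length at least $|I|/2$ with endpoints in $n^{-1}\mathbb Z$. So the first requirement for being spread fails with probability at most $n^4e^{-c\Lambda/2}$.

If the second requirement fails, there are $j,k\le n$ such that $r-1$ of the $k$ customers following $j$ lie within $1/(\Lambda k)$ of $x_j$. This has probability at most $n^2(2C/\Lambda)^{r-1}$. Both bounds tend to zero when $\Lambda=n^\varepsilon$ and $r>1+2/\varepsilon$.

*Proof of Theorem 1.* By Lemma 2 we can fix $\delta\in(0,\frac12)$ and then a large $m$ such that $\eta\le\delta$ and

$$
\mathbb E\sigma_0+\frac{2\delta}{v}+\frac{\mathbb P(0\text{ is not regular})}{\delta v}<\mathbb E\tau_0.\tag{3}
$$

Put $M=m^5$.

For each $h$, at most $1/\delta$ decisions have $A_k=h$ and $d_k>\delta$. Indeed, let $k<k'$ be two of them. Nobody arrives in between, so $s_{k'}$ is the position of a customer who was waiting at $k$. Its distance from $s_k$ on the circle therefore exceeds $\delta$.

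Given a customer $i$, let $j<i$ be the largest index such that, at some time in $[a_j,a_{j+1})$, the server is idle or makes a decision with $L_k<M$. The index preceding the first customer always qualifies. All customers with index at most $j-M$ have left by time $a_{j+1}$.

During $[a_{j+1},a_i)$ the server is never idle, and every decision has $L_k\ge M$. At most $2(i-j)+M$ steps begin in this period, since each ends with a service or an arrival. By Proposition 1, such a step can be longer than $\delta$ only if $A_k$ is not regular. Adding service and travel times gives

$$
\sum_{h=j+1}^{i-1}\tau_h\ \le\sum_{h=j-M+1}^{i-1}\sigma_h+\frac1v\Big(1+\delta M+2\delta(i-j)+\frac1\delta\#\{h\in(j,i):h\text{ is not regular}\}\Big).\tag{4}
$$

This inequality involves only the input. By (3) and the ergodic theorem, a.s. it holds for only finitely many $j<i$. Let $K_i$ be $M$ plus the largest value of $i-j$ for which it holds. This proves the first assertion.

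For the second, choose a constant $K$ such that, for every $i$, the following event has probability at least $\frac12$: the customers $j<i$ who have not left by time $a_i$ number at most $K$ and have total service time at most $K$. This event is independent of $(\tau_i,\sigma_i)$. If it occurs and $\tau_i>K+\sigma_i+(K+2)/v$, then customer $i+1$ finds the system empty.

So each customer finds the system empty with probability at least some $c>0$. By rotation invariance, the indices of such customers form a renewal sequence. Its mean spacing is at most $1/c$ by the renewal theorem, and Wald's identity completes the proof. ∎

## 3. Ladder argument

In this section we prove Proposition 1. No probability is involved.

Let $z>0$ and $Z=2^rz\le\frac12$. We call a decision $k$ a *$z$-peak* if the following hold, with $x=s_k$. Some customer is waiting in $(x,x+z]$ at decision $k$, and there are decisions $p<k<q$ such that

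$$
s_p,\,s_q\le x-Z<s_e\le x\qquad\text{for all }p<e<q.
$$

When discussing a $z$-peak we keep this meaning of $x,Z,p,q$.

**Lemma 3.** *If $k$ is a $z$-peak, at least $r$ customers with indices in $(A_p,A_{q-1}]$ lie in $(x-Z,x)$.*

*Proof.* Put $y=x+z$. The customer in $(x,y]$ is still waiting at decisions $k,\dots,q-1$. Hence $d_e\le y-s_e$ for these decisions.

Let $h\in\{z,2z,\dots,2^{r-1}z\}$, and let $e\ge k$ be the first decision with $s_{e+1}<y-h$. Then $e\le q-1$ and $s_e\ge y-h$. The target of step $e$ is at $\xi=s_e-d_e$, so

$$
y-2h\le\xi<y-h.
$$

In particular $\xi\in(x-Z,x)$, and the $r$ values of $h$ give $r$ different customers. Each has index at most $A_{q-1}$. Since $s_p<\xi<s_k$, Lemma 1 shows that none of them was waiting at $p$. ∎

In spread input these customers cannot arrive in quick succession, so the server must stay near a peak for a long time. The next lemma shows that only old customers can keep it there.

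**Lemma 4.** *Let $m$ be large, let $k$ be a $z$-peak, and let $\ell\ge m^{1/2}$ be an integer with $\ell z\le\Lambda^5$. Suppose that the block $|j-A_p|\le\ell$ is spread and $\ell$-calm, and that the server is not idle during $[t_p,t_{q-1}]$. Then at decision $p$ some customer with index at most $A_p-\ell$ is waiting in $(x-Z,x]$.*

*Proof.* Suppose not. Let $e$ be the largest decision in $[p+1,q-1]$ with $A_{e-1}\le A_p+\ell$.

The customers served in steps $p,\dots,e-1$ lie in $(x-Z,x]$ and have indices in $(A_p-\ell,A_p+\ell]$. By (2) there are at most $\Lambda^7$ of them. At most $\ell+1$ of these steps are cut short, and every step but the first has length at most $Z$. Therefore

$$
t_e-t_p\le\Lambda^7\ell^{1-2\beta}+\frac{1+(\ell+1+\Lambda^7)Z}{v}\le\Lambda^8\ell^{1-2\beta}\le\ell^{1-\beta},
$$

where we used $\ell^{\beta}\ge\ell^{\beta^2}\ge\Lambda^{10}$.

Calmness now gives $A_e-A_p\le\ell^{1-\beta^2}<\ell$. By maximality, $e=q-1$. Thus

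$$
Z\,(A_{q-1}-A_p)\le2^r\Lambda^5\ell^{-\beta^2}\le1/\Lambda.
$$

Since the block is spread, this contradicts Lemma 3. ∎

On the other hand, an empty interval in front of the server is evidence of a recent visit.

**Lemma 5.** *Let $k$ be a decision and $x=s_k$, and suppose that nobody is waiting in $[x,x+z)$ at $k$. Let $j\le A_k$ be a customer with a lift $y\in(x,x+z)$. If some customer with a smaller index is waiting at $k$, then there is a decision $k'<k$ with $A_{k'}\ge j$ and $s_{k'}=y$.*

*Proof.* Customer $j$ has been served, so some decision $k'\le k$ with $A_{k'}\ge j$ is made at a lift of $x_j$. The older customer is waiting at both $k'$ and $k$. By Lemma 1, $s_{k'}$ and $x$ lie in the same open unit interval between its lifts. That interval contains $[x,x+z)$, so $s_{k'}=y$. ∎

**Lemma 6.** *Let $m$ be large, and let $\ell\ge m^{1/2}$ be an integer with $\Lambda\le\ell z\le\Lambda^5$. Let $k$ be a decision with $L_k\ge\ell$ at which nobody is waiting in $[s_k,s_k+z)$. If the block $|j-A_k|\le2\ell$ is spread and $\ell$-calm, then $k$ is not a $z$-peak.*

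*Proof.* Suppose it is. Some customer $j\in(A_k-\ell,A_k]$ lies in $(x,x+z)$. Lemma 5 gives $k'<k$ with $A_{k'}\ge j$ and $s_{k'}>x$. Necessarily $k'<p$, so $A_k-\ell<j\le A_p\le A_k$.

Between $k'$ and $p$ the server crosses all of $(x-Z,x]$. By Lemma 1, every customer waiting there at $p$ has index greater than $j$, and hence greater than $A_p-\ell$.

The server is not idle during $[t_p,t_k]$, because the oldest customer waiting at $k$ was already present at $k'$. It is not idle during $[t_k,t_{q-1}]$, because of the customer at $x+z$. This contradicts Lemma 4. ∎

It remains to find a peak with a nearby customer beyond it. We look backward in time and use the fact that the server's range is bounded.

*Proof of Proposition 1.* For $u\le i$, let $H(u)$ be the convex hull of $\{s_k:k\le f,\ A_k\ge u\}$. A customer with index at least $u$ who has been served before decision $f$ lies in $H(u)$. Translate so that the oldest customer waiting at $f$ is at the integers and $s_f\in(0,1)$. By Lemma 1, $H(i-m^5)\subset(0,1)$.

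Suppose that $d_f>\eta$. The intervals $(s_f+\eta/2,s_f+\eta)$ and $(s_f-\eta,s_f-\eta/2)$ lie in $(0,1)$. Each contains a customer with index in $(i-m,i]$, and these customers have been served. Hence

$$
[s_f-\eta/2,\,s_f+\eta/2]\subset H(i-m).\tag{5}
$$

Both assertions follow once we show that (5) is impossible, so assume (5).

The increments $|H(u-m)|-|H(u)|$ for $u=i-m,\dots,i-m^2$ add up to less than one. Fewer than half of them exceed $2/m$. We can therefore fix a good $u$ among these indices with

$$
|H(u-m)|-|H(u)|\le2/m.\tag{6}
$$

For each endpoint of $H(u)$, consider the last decision up to $f$ made at that endpoint. Let $k$ be the later of the two. After a reflection if necessary, $x=s_k$ is the right endpoint. By (5), both the left endpoint and $s_f$ are at most $x-\eta/2$. In particular $k<f$ and step $k$ goes left, so $d_k>0$.

Let $x+z\le1$ be the position of the first customer waiting to the right of $x$ at decision $k$. By (6), the interval $(x+2/m,x+z)$ is disjoint from $H(u-m)$. A customer in it with index in $(u-m,u]$ would still be waiting at $k$, so there is none. Since the input is spread,

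$$
z\le(\Lambda+2)/m\le2\Lambda/m.
$$

Thus $Z=2^rz\le\eta/2$. The server visits the left endpoint of $H(u)$ before $k$ and visits $s_f$ after $k$. So $k$ is a $z$-peak, with $u\le A_p\le A_{q-1}\le i$.

As $i-u\le m^2$, Lemma 3 forces $Zm^2>1/\Lambda$, and hence $z\ge m^{-3}$. Let $\ell$ be the smallest power of two that is at least $\max\{m,\Lambda/z\}$. Then

$$
m\le\ell\le m^4,\qquad\Lambda\le\ell z\le4\Lambda.
$$

The interval $(x,x+z)$ is disjoint from $H(u)$, and nobody is waiting in it at $k$. It therefore contains no customer with index in $(u,A_k]$, which gives $A_k-u<\Lambda/z\le\ell$.

Since $u$ is good and $i$ is regular, the block $|j-A_k|\le2\ell$ is $\ell$-calm and spread. Finally, $L_k\ge m^5-m^2\ge\ell$. This contradicts Lemma 6. ∎

## 4. Heavy traffic

In this section we prove Theorem 2. Fix $T$ and take $\beta=\frac14$ and $m=\lfloor n^{0.16}\rfloor$. Then

$$
\Lambda\sim n^{1/2000},\qquad\eta\sim n^{-0.08},\qquad m^5\le n^{0.8}.
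$$

Put $z_*=\Lambda^3/n$, $Z_*=2^rz_*$ and $\Delta=n^{1.1}$. Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$.

Call customer $i$ *close* if the greedy server is within $3Z_*$ of $x_i$ at time $a_i$. Let $E_n$ be the event that the following hold in the $n$th system.

- **(E1)** The block $|i|\le n^3$ is spread, and $d_k>0$ for all $k$.
- **(E2)** For $|i|\le n^3$, the service time of $i$ and $\nu_i$ are at most $\Lambda^{1/2}$.
- **(E3)** Let $I$ be any arc and $J\subset[1,n^3]$ any set of at most $2n^{0.8}$ consecutive indices. The work of the customers of $J$ in $I$ is within $n^{1/2}$ of $|I||J|$, and $\sum_{j\in J}\tau_j$ is within $n^{1/2}$ of $|J|$.
- **(E4)** At most $\Lambda^4n$ of the first $2Tn^2$ customers are close.

For $r$ large enough, $\mathbb P(E_n)\to1$. For (E1), use (S) and the fact that a.s. positions are distinct and nobody arrives exactly at the server. Since all moments are finite, (E2) follows from a union bound.

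For (E3) it suffices to treat arcs with endpoints in $n^{-1}\mathbb Z$, with half the tolerance. There are polynomially many centered sums to consider, and each has $L^p$ norm $O(n^{0.4})$ for every $p$.

Finally, $x_i$ is independent of $S(a_i)$. The count in (E4) therefore has mean at most $12Z_*Tn^2\le C\Lambda^3n$, and Markov's inequality applies.

We work on $E_n$ from now on, and record three consequences.

First, at most $2Tn^2$ customers arrive by time $Tn^2$. By (E1) and (E2) their indices are regular, and the block $|i|\le n^3$ is $\ell$-calm for every $\ell\ge m^{1/2}$.

Second, (E2) gives $A_{k+1}-A_k\le\Lambda^2$ during this period.

Third, let $U(s)$ be arcs increasing with $s$, defined on a subinterval of $[0,Tn^2]$ of length at most $2\Delta$. The customers who arrive in that interval with $x_i\in U(a_i)$ bring work

$$
\int|U(s)|\,ds+O(n^{0.8}).\tag{7}
$$

To see this, cut the interval into $O(n^{0.3})$ pieces of length at most $n^{0.8}$. On each piece replace $U$ by its smallest or its largest value. By monotonicity this changes the integral by at most $n^{0.8}$. By (E3), each piece contributes a further error $O(n^{1/2})$.

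**Lemma 7.** *Consider a subinterval of $[0,Tn^2]$ of length at most $\Delta$. Suprema and infima below are taken over its interior.*

*(a) If the length is $\Delta$, every schedule with workload $W$ travels in this interval a distance at least*

$$
\frac{\Delta}{2(\sup W+Cn^{0.8})}-1.
$$

*(b) If $\inf W_n>Cn^{0.8}$, the absolute net displacement of the greedy server over this interval is at most*

$$
\frac{\Delta}{2(\inf W_n-Cn^{0.8})}+1.
$$

*Proof.* (a) For $t$ in the interval, let $\alpha_t(y)$ be the time elapsed since the last visit to $y$, or since the start of the interval if that is later. The set of points not visited during $[s,t]$ is an arc increasing with $s$. Customers who arrive in it at time $s$ are untouched at time $t$. So (7) gives

$$
W(t)\ge\int\alpha_t(y)\,dy-Cn^{0.8}.
$$

If $y$ is visited $N(y)$ times, convexity gives $\int\alpha_t(y)\,dt\ge\Delta^2/(2N(y)+2)$. The distance traveled is $D=\int N(y)\,dy$. Integrating over $t$ and using Jensen's inequality,

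$$
\Delta\,(\sup W+Cn^{0.8})\ge\frac{\Delta^2}{2(D+1)}.
$$

(b) We may assume that the server starts at $0$ and ends at $\Theta>1$. Let $\pi(\theta)$ be the first time in the interval at which it reaches $\theta$.

Let $\theta\in[1,\Theta]$ and $y\in(0,1)$. A customer at $\theta-y$ who arrived before time $\pi(\theta-y)-1/v$ had already arrived when the step reaching $\theta-y$ began. The server cannot pass such a customer, so it has been served by time $\pi(\theta)$. Hence (7) gives

$$
W_n(\pi(\theta))\le\int_0^1\big(\pi(\theta)-\pi(\theta-y)\big)\,dy+Cn^{0.8}.
$$

For each $y$,

$$
\int_1^\Theta\big(\pi(\theta)-\pi(\theta-y)\big)\,d\theta=\int_{\Theta-y}^{\Theta}\pi-\int_{1-y}^1\pi\le y\Delta.
$$

Integrating over $y$ yields $(\Theta-1)(\inf W_n-Cn^{0.8})\le\Delta/2$. ∎

The two bounds match provided that the greedy server's travel is essentially its net displacement. This is the sense in which it behaves as a polling server.

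**Proposition 2.** *Let $0\le t_-\le t_+\le Tn^2$. Suppose that $E_n$ occurs, that $W_n\le\Lambda^{1/2}n$ on $[0,t_+]$, and that $W_n\ge\Lambda^{-1/4}n$ on $[t_-,t_+]$. Then the distance traveled during $[t_-,t_+]$ is at most*

$$
|S(t_+)-S(t_-)|+n^{0.95}.
$$

*Proof of Theorem 2.* Let $V_n(t)$ be the work that has arrived by time $t$, and put $\Xi_n(t)=(V_n(n^2t)-n^2t)/n$. By the functional central limit theorem and Skorokhod's representation, we can construct the inputs together with a solution $(B,Y)$ of (1) so that

$$
\Xi_n(t)\to\gamma B(t)-bt\quad\text{uniformly on }[0,T],\text{ a.s.}
$$

Given a schedule with workload $W$, write $Y_n(t)=W(n^2t)/n$. Let $D(u,t)$ be the distance it travels during $[n^2u,n^2t]$. Then

$$
Y_n(t)-Y_n(u)\ge\Xi_n(t)-\Xi_n(u)+\frac{D(u,t)}{nv}.\tag{8}
$$

Equality holds for the greedy server if the system does not empty. The jumps of $Y_n$ are upward, and they are $o(1)$ by (E2).

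Fix $\kappa>0$. We show that, on $E_n$ and for large $n$, every schedule has $Y_n>Y-2\kappa$ on $[0,T]$, while the greedy server has $Y_n<Y+2\kappa$. As $\kappa$ is arbitrary, both assertions of the theorem follow.

*Any schedule.* Suppose that $Y_n(t)\le Y(t)-2\kappa$. Let $u$ be the supremum of the earlier times at which $Y_n\ge Y-\kappa$. Then $Y_n(u)\ge Y(u)-\kappa$. On $(u,t]$ we have $Y_n<Y-\kappa$, and so $Y>\kappa$.

Cut $[n^2u,n^2t]$ into intervals of length $\Delta$ and a remainder. By uniform continuity of $Y$, on each full interval $\sup W+Cn^{0.8}$ is at most $n$ times the minimum of $Y$ over the corresponding rescaled interval. There are at most $Tn^{0.9}$ intervals, so Lemma 7(a) gives

$$
\frac{D(u,t)}n\ge\int_u^t\frac{ds}{2Y(s)}-o(1).
$$

The error does not depend on the schedule. By (1) and (8), $Y-Y_n$ increases by at most $o(1)$ from $u$ to $t$. But it increases by at least $\kappa$, a contradiction.

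*The greedy server.* Suppose that $t\le T$ is the first time with $Y_n\ge Y+2\kappa$. Let $u$ be the supremum of the earlier times at which $Y_n\le Y+\kappa$. Then $Y_n(u)\le Y(u)+\kappa+o(1)$, and $Y_n\ge Y+\kappa$ on $[u,t]$. Also $Y_n\le\max Y+3\kappa$ on $[0,t]$. So Proposition 2 applies to $[n^2u,n^2t]$.

Cut this period as before. On each full interval, $\inf W_n-Cn^{0.8}$ is at least $n$ times the corresponding maximum of $Y$. The net displacement over the remainder is $O(n^{0.1})$ by Lemma 7(b). Applying Lemma 7(b) to the full intervals as well, we get

$$
\frac{D(u,t)}n\le\int_u^t\frac{ds}{2Y(s)}+o(1).
$$

By (1) and equality in (8), $Y_n-Y$ increases by at most $o(1)$ from $u$ to $t$. This is again a contradiction. ∎

*Proof of Proposition 2.* We consider only decisions made by time $t_+$. We first bound the age of the oldest customer. We then show that the server soon chooses a direction and keeps it. Finally we bound its small backward steps.

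**Step 1: $L_k\le\Lambda n$ for all $k$.** Otherwise, let $f$ be the first decision with $L_f>\Lambda n$. Translate so that its oldest waiting customer is at the integers and $s_f\in(0,1)$. By Lemma 1, all decisions $k\le f$ with $A_k>A_f-\Lambda n/2$ are made in $(0,1)$. They also satisfy $L_k\ge\Lambda n/2$.

Divide the indices in $(A_f-\Lambda n/2,A_f]$ into three consecutive groups, each of size at least $\Lambda n/7$. Among the decisions $k\le f$ with $A_k$ in a given group, one has $s_k\le\frac14$. If not, the customers of that group in $(0,\frac14)$ would be left unserved. By (E3) the workload would then reach $\Lambda n/30>\Lambda^{1/2}n$. In the same way, one of these decisions has $s_k\ge\frac34$.

Take decisions $e<e'$ in the first and third groups with positions at most $\frac14$. Let $k$ be the last decision between them at which the position is maximal, so that $x=s_k\ge\frac34$. Let $x+z$ be the position of the first customer waiting to the right of $x$ at $k$. There are three cases.

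- If $z>\eta$, some customer with index in $(A_k-m,A_k]$ lies in $(x+\eta/2,x+\eta)$. Lemma 5 gives $k'<k$ with $A_{k'}>A_k-m$ and $s_{k'}>x+\eta/2$. Necessarily $k'<e$. Thus the convex hull in Proposition 1, taken at decision $k$, contains both $s_{k'}$ and $s_e$. This contradicts that proposition.
- If $z_*<z\le\eta$, then $k$ is a $z$-peak. This contradicts Lemma 6 with $\ell=\lceil\Lambda/z\rceil$.
- If $z\le z_*$, then $k$ is a $z_*$-peak, and $L_p\le\Lambda n$ by the choice of $f$. This contradicts Lemma 4 with $\ell=\lceil\Lambda n\rceil+1$.

This proves the bound. The argument of the last case now gives the following statement, and its mirror image:

$$
\text{there is no }z_*\text{-peak with }t_-\le t_p\le t_q\le t_+.\tag{9}
$$

**Step 2: choosing a direction.** At decisions in $[t_-,t_+]$ at least $\Lambda^{-3/4}n$ customers are waiting, by (E2). So $L_k\ge n/\Lambda$, and Proposition 1 gives $d_k\le\eta$.

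Let $k_1$ be the first such decision. By the *range* at $k$ we mean the convex hull of $s_{k_1},\dots,s_k$, and we denote its right endpoint by $R_k$. Put $\ell_*=\lceil n/\Lambda^2\rceil$, and let $k_2$ be the first decision with $A_{k_2}\ge A_{k_1}+\ell_*$. We claim that

$$
\text{if }k\ge k_2\text{ and }s_k=R_k,\text{ then somebody is waiting in }(s_k,s_k+z_*)\text{ at }k.\tag{10}
$$

Indeed, some customer with index in $(A_k-\ell_*,A_k]$ lies in that interval, and $L_k\ge\ell_*$. If nobody were waiting there, Lemma 5 would give a decision between $k_1$ and $k$ made to the right of $R_k$. The same statement holds at the left endpoint.

Let $k_3$ be the first decision at which the range is longer than both $\frac12$ and the range at $k_2$. The oldest customer waiting at $k_2$ was already waiting at $k_1$, so by Lemma 1 it is outside the range at $k_2$. Also, every half circle receives one of the $\lceil2\Lambda\rceil$ customers following $A_{k_1}$. By Step 1, all these customers are served before any decision with $A_k\ge A_{k_1}+2\Lambda n$. Hence $A_k\le A_{k_1}+3\Lambda n$ up to $k_3$, or up to time $t_+$ if that comes first.

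This initial period therefore contains at most $8\Lambda n$ steps, and they cover a distance at most $8\Lambda\eta n\le n^{0.93}$. If $t_+$ comes first, we are done. Otherwise $s_{k_3}$ is an endpoint of the range, and we may assume that it is the right one.

We claim that

$$
R_k-Z_*<s_k\le R_k\quad\text{and}\quad d_k\le2Z_*\qquad\text{for all }k\ge k_3.\tag{11}
$$

Suppose that $q>k_3$ is the first decision with $s_q\le R_q-Z_*$. Let $k\in[k_3,q)$ be the last decision before $q$ made at $R_q$. The range at $k$ is longer than $\frac12$, so (10) shows that $k$ is a $z_*$-peak with $p\ge k_1$. This contradicts (9) and proves the first part of (11).

For the second part, apply (10) at the last decision up to $k$ made at $R_k$. The customer it provides is still waiting at $k$, at distance less than $Z_*+z_*$.

**Step 3: backward steps.** Consider a leftward step $k\ge k_3$ with $t_{k+1}\le t_+$. If it is cut short, then by (11) the customer who cuts it is close.

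Otherwise its target, at $\xi=s_{k+1}$, is served. Either that customer was waiting at $k_3$, or it arrived during $(t_e,t_{e+1}]$ for some $e\in[k_3,k)$. In the second case, Lemma 1 and (11) give

$$
\xi<s_{e+1}\le R_k<\xi+Z_*.
$$

Step $e$ has length at most $2Z_*$, so the customer is close.

Each customer cuts at most one step and is served at most once. By (E4) and Step 1, there are therefore at most $2\Lambda^4n+\Lambda n+1$ such leftward steps. By (11) their total length is at most $C\Lambda^7$.

Adding the initial period and the steps in progress at $t_-$ and $t_+$, the total leftward travel is at most $n^{0.93}+C\Lambda^7+1$. The distance traveled exceeds $|S(t_+)-S(t_-)|$ by at most twice this amount, which is less than $n^{0.95}$. ∎

## Acknowledgment of sources

The backward-looking stationary bound in the proof of Theorem 1 follows the idea of Loynes [11]. The convexity estimate in Lemma 7(a) is a continuous form of a standard argument on visit frequencies in polling systems; see [1]. Step 1 in the proof of Proposition 2 excludes a dense cluster of very old customers, an obstruction identified in [15].
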